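\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\wt}{\widetilde}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak}
\newcommand{\rf}[1]{\par\noindent\hangindent3ex\hangafter1$^{#1}$\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Cohomology of the Lie algebras $K_{2n+1}$ of formal contact vector fields}

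\medskip
\noindent{\small We determine, for every $n$, the cohomology of the Lie algebra $K_{2n+1}$ of formal contact vector fields relative to its linear part. It is the sum of a truncated algebra of Chern classes and of a space computed by an explicit finite complex of graphs. An exact sequence ties this complex to Kontsevich's graph complex. It follows that the contact analogue of the Gelfand--Fuks theorem holds for $n\le2$ and fails for all $n\ge3$. We also obtain the relative cohomology of formal Hamiltonian vector fields in weights $\le2$.}

\head{I. \ INTRODUCTION}

The cohomology of a Lie algebra of formal vector fields is the universal source of characteristic classes for foliations with the corresponding transverse structure. Its determination for the four Cartan series has been a basic problem since the work of Gelfand and Fuks (cf.~Refs.~6--8). For the algebra of all formal vector fields they proved that the cohomology is that of a truncated Weil algebra (Ref.~8). The superalgebra version was completed by Pimenov (Ref.~17). The Hamiltonian algebra has further classes (Ref.~9), and Kontsevich constructed Hamiltonian classes from graph cohomology (Refs.~13 and 14).

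The cohomology of the contact algebra $K_{2n+1}$ is finite dimensional (cf.~Refs.~6 and 20; see Ref.~11 for stable results). The expected answer is again a truncated Weil algebra, now that of the conformal symplectic algebra. We recall this statement being recorded in Ref.~6 with attribution to Feigin, but we have not been able to recheck its wording or to locate a proof.

In this paper we show that the expected answer is correct only for $n\le2$, and we find the missing part. The relative cohomology consists of the Chern classes and of the cohomology of a complex of graphs taken modulo wheels. In the highest degree the new classes are the trivalent diagrams with $2n+2$ vertices, modulo the AS and IHX relations and modulo polywheels. The first of them occurs for $K_7$.

Our first step is the standard weight reduction that Su applied to the conformal algebra $gc_N$ in Ref.~19, building on Ref.~1. There, inserting the grading element into a cochain gives a homotopy which removes all nonzero weights, and what remains is eliminated in order of level. Here insertion is used three times. Inserting the grading element leaves a finite complex. Inserting the Reeb field compares that complex with the Hamiltonian one, and a level function eliminates the difference. Inserting a variable element produces the exact sequence with Kontsevich's complex. The cancellation of a univalent vertex in Lemma 3.4 is the device of Lambrechts and Voli\'c (Ref.~16). That lemma is close to \v Zivkovi\'c's acyclicity theorem for connected hairy graphs (Ref.~22), which we do not use.

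Section II contains the definitions and the main theorem (Theorem 2.5). Its statements on graphs and Hamiltonian fields are proved in Section III, and those on contact fields in Section IV.

\head{II. \ NOTATIONS AND MAIN RESULTS}

Let $V$ be a complex symplectic space of dimension $2n\ge0$. Let $\cO=S(V)$, with Poisson bracket $\{\,,\}$ and Euler operator $E$. We write $\pa(k)$ for the number of partitions of $k$.

{\it Definition 2.1:} The {\it contact algebra} $\fk=K_{2n+1}$ is the space $\cO[t]$ with bracket
\[
[f,g]=\{f,g\}+(2f-Ef)\,\partial_tg-\partial_tf\,(2g-Eg).\tag{2.1}
\]
The operator ${\rm ad}\,t$ acts on $t^aS^rV$ by the {\it weight} $2a+r-2$. Thus $\fk=\fk_-\oplus\fk_0\oplus\fk_+$, where $\fk_-=\C1\oplus V$, $\fk_0=\fsp\oplus\C t$ and $\fsp=S^2V$. The subspace $\cO$ is a subalgebra with center $\C1$. The {\it Hamiltonian algebra} is $\fh=\cO/\C1=V\oplus\fsp\oplus\fh_+$. We write $\fk(V)$ and $\fh(V)$ when the space has to be specified.\qed

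{\it Definition 2.2:} For $\mathfrak g=\fk$ or $\fh$, the complex $C^*(\mathfrak g)$ is the exterior algebra on the graded dual of $\mathfrak g$, with the Chevalley--Eilenberg differential $d$. It is the complex of continuous cochains of the formal completion of $\mathfrak g$. The weight of a cochain is the sum of the weights of its arguments, and is shown as a subscript. The relative complexes are
\[
C^*(\fk,\fk_0)=\big(\Lambda\fk_-^*\otimes\Lambda\fk_+^*\big)_0^{\Sp(V)},\qquad
C^*(\fh,\fsp)=\big(\Lambda V^*\otimes\Lambda\fh_+^*\big)^{\Sp(V)}.
\]
Their differential is obtained from $d$ by omitting all terms with a factor dual to $\fk_0$, respectively $\fsp$.\qed

{\it Definition 2.3:} The {\it curvature} $\Omega$ is the $\fk_0$-valued $2$-cochain which sends $f,g\in\fk_-\oplus\fk_+$ to the $\fk_0$-component of $-[f,g]$. Each invariant polynomial $c$ on $\fk_0$ gives a relative cocycle $c(\Omega)$. These polynomials are generated by the coefficient $\ell$ of $t$ and by the functions $p_i={\rm tr}X^{2i}$ on $\fsp$, $1\le i\le n$. We put $\deg\ell=2$ and $\deg p_i=4i$. Every term of $\Omega$ has an argument in $\fk_-$, and $\dim\fk_-=2n+1$. Hence $c\mapsto c(\Omega)$ factors through
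\[
P_n=\C[\ell,p_1,\dots,p_n]/(\mbox{elements of degree}>4n+2).
\]
The cohomology of the {\it truncated Weil algebra} is
\[
\cY_n^*=H^*\big(P_n\otimes\Lambda(u_0,\dots,u_n)\big),\qquad du_0=\ell,\quad du_i=p_i,
\]
where $\deg u_0=1$ and $\deg u_i=4i-1$.\qed

{\it Definition 2.4:} A {\it graph} has {\it vertices} of valence at least $3$, univalent {\it legs}, and edges. It may be empty or disconnected, and an edge may join two legs. It is oriented by ordering the vertices and legs and directing the edges. A transposition, or the reversal of an edge, changes its sign. We put
\[
\mbox{weight}=\#\mbox{legs}+\sum_v({\rm val}(v)-2),\qquad\mbox{degree}=\#\mbox{vertices}-\#\mbox{legs}.
\]
Let $\cI_k$ be the span of the graphs of weight $2k$. Its differential is the sum of two operations, each performed in all possible ways: split a vertex into two vertices joined by a new edge; delete a leg and attach its edge to a vertex. The signs are those of the Chevalley--Eilenberg differential, as explained in Lemma 3.3.

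The graphs without legs form a subcomplex $\cG_k$. This is Kontsevich's commutative graph complex, with disconnected graphs allowed. Put $\cA_k=H^{2k}(\cG_k)$.

Let $\mu$ be a partition into even parts, with $0\le|\mu|\le2k$. Take disjoint wheels with $\mu_1,\mu_2,\dots$ spokes, together with $2k-|\mu|$ legs. Join the spokes and legs in pairs in all possible ways, with the signs of the Pfaffian, and call the sum $w_\mu\in\cI_k$. Let $\cW_k$ be the span of these elements. We shall see that they are cocycles with independent classes, and we put
\[
\cE_k^*=H^*(\cI_k)/\cW_k .
\]
When $|\mu|=2k$, the element $w_\mu$ lies in $\cG_k$ and is called a {\it polywheel}.\qed

We quote two groups of facts.

(G1) The algebra $\bigoplus_kH^*(\cG_k)$ is free graded commutative on the cohomology of connected graphs. The space $\cA_k$ is that of trivalent diagrams with $2k$ vertices modulo AS and IHX (Refs.~5 and 13). In this language a polywheel is, up to a scalar, the sum of all pairings of the spokes with coefficient $1$ (Ref.~12).

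(G2) For $k=1,2,3,4$, the cohomology of the connected part of $\cG_k$ lies in degree $2k$ and has dimension $1,1,1,2$. For $k=5,6,7$, the connected part of $\cA_k$ has dimension $2,3,4$ (Refs.~2 and 4).

We use (G2) only for the last two sentences of part (2) below and for the table that follows the theorem.

{\bf Theorem 2.5:} {\it (1) For all $n\ge0$ and all $q$ there is an exact sequence
\[
0\to P_n^q\to H^q(K_{2n+1},\fk_0)\to\cE_{n+1}^{\,q-2n-1}\to0,\tag{2.2}
\]
in which the first map is $c\mapsto c(\Omega)$. The relative cohomology vanishes for $q>4n+3$, and
\[
H^{4n+3}(K_{2n+1},\fk_0)\cong\cA_{n+1}/(\mbox{polywheels})\tag{2.3}
\]
has dimension $\dim\cA_{n+1}-\pa(n+1)$.

(2) There is a long exact sequence
\[
\cdots\to\cY_n^q\to H^q(K_{2n+1})\to H^{q-1}(\fh)_2\oplus H^{q-2}(\fh)_2\to\cY_n^{q+1}\to\cdots.\tag{2.4}
\]
The group $H^q(K_{2n+1})$ is zero for $q>2n^2+5n+4$, and is isomorphic to (2.3) for $q=2n^2+5n+4$. The map $\cY_n^*\to H^*(K_{2n+1})$ is an isomorphism if and only if $n\le2$. For $n=3$ we have $H^*(K_7)\cong\cY_3^*\oplus e\,\Lambda(u_0,\dots,u_3)$ with $\deg e=15$.

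(3) The group $H^q(\fh,\fsp)_{2k-2n}$ is isomorphic to $H^{q-2n}(\cI_k)$ for $0\le k\le n$, and to $\cE_{n+1}^{\,q-2n}$ for $k=n+1$.

(4) We have $\cI_0=\cG_0=\C$, and for $k\ge1$ there is a long exact sequence
\[
\cdots\to H^{e+1}(\cI_{k-1})\to H^e(\cG_k)\to H^e(\cI_k)\to H^{e+2}(\cI_{k-1})\to\cdots.\tag{2.5}
\]
The $w_\mu$ give $\sum_{i\le k}\pa(i)$ linearly independent classes in $H^*(\cI_k)$, and $H^{2k}(\cI_k)=\cA_k$.}

{\it Remark 2.6:} (1) The dimension of the group (2.3) begins as follows.
\[
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\ \hline
\dim H^{4n+3}(K_{2n+1},\fk_0)&0&0&0&1&2&5&10
\end{array}
\]

(2) By (2.2) and (2.5), the relative cohomology has Euler characteristic
\[
\dim P_n-\sum_{k\le n+1}\big(\chi(\cG_k)-\pa(k)\big).
\]
Also $\dim H^*(\cG_k)\le\dim H^*(\cI_k)+\dim H^*(\cI_{k-1})$. Graph cohomology grows super-exponentially (Borinsky, Ref.~3), so no exponential function of $n$ bounds $\dim H^*(K_{2n+1},\fk_0)$.

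(3) Parts (3) and (4) give $H^{4n}(\fh,\fsp)_0\cong\cA_n$. So for $n\ge4$ the Hamiltonian cohomology of non-positive weight is not generated by the symplectic form and the Pontryagin classes, contrary to a description which we recall from Refs.~6 and 15. This agrees with Sawon's discovery that Rozansky--Witten invariants in complex dimension $8$ are not all Chern numbers (Ref.~18).

(4) The theorem expresses the answer through graph cohomology, whose dimensions are not known in closed form. We have not determined the connecting maps of (2.4) for $n\ge4$. We do not claim that the new classes are nonzero on actual foliations.\qed

\head{III. \ PROOF OF THEOREM 2.5(3)--(4)}

Let $\iota_f$ denote insertion of $f$ as the first argument of a cochain, and let $L_f$ denote the action of $f$. Cartan's formula reads
\[
d\,\iota_f+\iota_f\,d=L_f.\tag{3.1}
\]
For $f=t$ the right-hand side is $-w$ on cochains of weight $w$. So the cohomology of $\fk$ is concentrated in weight zero.

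{\it Lemma 3.1: The complexes $C^*(\fk,\fk_0)\otimes\Lambda(u_0,\dots,u_n)$ and $C^*(\fh,\fsp)_w\otimes\Lambda(u_1,\dots,u_n)$, in which $du_i$ is the corresponding polynomial in the curvature, compute $H^*(\fk)$ and $H^*(\fh)_w$.}

{\it Proof:} The reductive algebra $\fk_0$ acts semisimply on cochains. By (3.1) the invariant cochains carry all the cohomology. The projection $\fk\to\fk_0$ is an algebraic connection with curvature $\Omega$. Chevalley's theorem (Ref.~10, Chapter IX) says that the invariant complex is then quasi-isomorphic to the stated extension of the basic complex. The same argument applies to $\fsp\subset\fh$, and it respects the weight.\qed

We now recall how invariants are described by graphs. Consider a functor
\[
F(V)=\Lambda^jV\otimes\Lambda^{a_1}(S^{r_1}V)\otimes\cdots\otimes\Lambda^{a_s}(S^{r_s}V),\qquad r_i\ge1,
\]
and call $j+\sum a_i$ its {\it length}. Let $F^{\rm gr}$ be the span of the oriented graphs with $j$ legs and with $a_i$ vertices of the $i$th kind, of valence $r_i$. Here small valences are allowed. Placing the invariant bivector on each edge defines a map $\ev_V:F^{\rm gr}\to F(V)^{\Sp(V)}$.

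{\it Lemma 3.2: (i) The map $\ev_V$ is surjective. It is bijective if the length is at most $2n+1$.

(ii) Let $F(V)=\Lambda^jV\otimes\Lambda^bV\otimes\Lambda^a(S^3V)$ with $j+b+a=2n+2$, and let $\dim W=2n+2$. Then $\ev_W$ is bijective and identifies ${\rm Ker}\,\ev_V$ with $\det\cdot\,S^a(S^2W)^{\Sp(W)}$. Here the determinant occupies one tensor slot in each of the $2n+2$ factors.}

{\it Proof:} Decompose $F$ into Schur functors $S_\lambda$. By the first and second fundamental theorems (Ref.~21), $F^{\rm gr}$ is the sum of the multiplicity spaces of the $\lambda$ whose columns all have even length. The map $\ev_V$ is onto, and its kernel is the sum over those $\lambda$ with more than $2n$ rows. By Pieri's rule the number of rows is at most the length of $F$. Since this number is even, (i) follows.

In (ii) the kernel comes from the $\lambda$ with exactly $2n+2$ rows. By Cauchy's formula, the sum of all such components of $S(W\otimes\C^{2n+2})$ is the ideal generated by the determinant. Division by the determinant lowers each symmetric power by one, and twists the action of permutations of the factors by the sign. So the part of $F(W)$ in question is $\det\cdot\,S^j(\C)\otimes S^b(\C)\otimes S^a(S^2W)$.\qed

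Choose a basis $x_i$ of $V$, and let $\xi^i$ be the dual cochains. Put $\omega=\sum\{x_i,x_j\}\xi^i\xi^j$ and $\vol=\omega^n$. We identify $(S^rV)^*$ with $S^rV$ by the symplectic form, so that the transpose of a derivative is a multiplication. We identify $\Lambda^jV$ with $\Lambda^{2n-j}V^*$ by
\[
x_{i_1}\wedge\cdots\wedge x_{i_j}\longmapsto\iota_{x_{i_1}}\cdots\iota_{x_{i_j}}\vol.\tag{3.2}
\]
Then $\iota_{x_i}$ adds a leg, and multiplication by $\xi^i$ removes one. Let $R$ be the $\fsp$-valued $2$-cochain on $V\otimes S^3V$ given by the Poisson bracket. Up to sign it is the curvature of $\fh$.

{\it Lemma 3.3: Evaluation is a surjective chain map
\[
\ev_V:\ \cI_k^*\to C^{*+2n}(\fh,\fsp)_{2k-2n}.
\]
It is bijective for $k\le n$, and has kernel $\cW_{n+1}$ for $k=n+1$. For $k=n$ it sends $w_\mu$ to a nonzero multiple of $\prod_i{\rm tr}R^{\mu_i}$.}

{\it Proof:} By (3.2), the target is the space of invariants in the part of $\Lambda V\otimes\Lambda\fh_+^*$ of weight $2k$, a leg being given weight $1$. The relative differential is the differential of $\fh_+$ plus $\sum\xi^iL_{x_i}$. The first summand is dual to the Poisson bracket and splits a vertex. The second removes a leg and attaches its edge to a vertex. Neither operation creates a closed circle, so the resulting formula on graphs, with its signs, does not depend on $n$. This is the differential of $\cI_k$.

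Every leg and every vertex has weight at least $1$. So the length is at most $2k$, with equality only if all vertices are trivalent. Now apply Lemma 3.2, with $b=0$. The space $S^a(S^2W)^{\Sp(W)}$, for $a\le2n+2$, has the basis $\prod{\rm tr}X^{\mu_i}$, where $\mu$ runs over the partitions of $a$ into even parts. The determinant is a nonzero multiple of the Pfaffian of the pairings. Hence $\det\cdot\prod{\rm tr}X^{\mu_i}$ is a nonzero multiple of the graph $w_\mu$. Under (3.2) for $W$, the same tensor is a nonzero multiple of $\prod{\rm tr}R^{\mu_i}$. For $k=0$ the last assertion is trivial.\qed

Taking $n$ large shows that $d^2=0$ on $\cI_k$. The last assertion shows that the $w_\mu$ are linearly independent cocycles.

{\it Lemma 3.4: The sequence (2.5) is exact.}

{\it Proof:} Take $n\ge k$. Let $\cO^*=\bigoplus_r(S^rV)^*$, where the $r$th summand has weight $r$, and put
\[
\cJ^*=C^{*+2n}(\fh,\fsp;\cO^*)_{2k-2n}.
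\]
By Lemma 3.2(i), $\cJ$ is the space of graphs with one additional {\it special vertex}. This vertex may have any valence $r\ge0$, and it contributes $r$ to the weight and $0$ to the degree. The differential has two new operations. A leg may be attached to the special vertex. The special vertex may also split into a special and an ordinary vertex, joined by a new edge.

The graphs with $r\ge1$ form the subcomplex $\cJ'$ of cochains with coefficients in $\fh^*$, and $\cJ/\cJ'=\cI_k$. It suffices to prove that
\[
H^e(\cJ)\cong H^e(\cG_k),\qquad H^e(\cJ')\cong H^{e+1}(\cI_{k-1}).\tag{3.3}
\]

The graphs with no legs and with $r=0$ form a subcomplex $\cG_k\subset\cJ$. Filter $\cJ$ by the number of ordinary vertices plus their total weight. The only operation preserving this quantity attaches a leg to the special vertex. It is the Koszul differential of $\Lambda V\otimes SV$, which is exact except on $\Lambda^0V\otimes S^0V$. So the inclusion $\cG_k\subset\cJ$ is a quasi-isomorphism. Its composite with $\cJ\to\cI_k$ is the inclusion of Definition 2.4.

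For the second isomorphism, write $\cJ'=J_1\oplus J_2\oplus J_3$. In $J_1$ the special vertex has valence at least $2$. In $J_2$ it is univalent and joined to an ordinary vertex. In $J_3$ it is univalent and joined to a leg. Define
\[
\kappa(c)=\sum_f\iota_fc\otimes f^*,
\]
where $f$ runs over a homogeneous basis of $\fh$. By (3.1), $\kappa$ is a chain map $\cI_{k-1}^{*+1}\to\cJ'^{\,*}$ up to sign. The terms with $f\in\fsp$ vanish. The terms with $f\in\fh_+$ declare an ordinary vertex special, and lie in $J_1$. The terms with $f\in V$ adjoin the component ``special vertex joined to a leg'', and this is a bijection $\cI_{k-1}\to J_3$. Hence $\kappa$ is injective. Its cokernel $Q$ is $J_1\oplus J_2$ as a space, and the projection $\cJ'\to J_2$ factors through $Q$.

The component $J_1\to J_2$ of $d$ moves all edges of the special vertex to a new ordinary vertex, and joins the two vertices. It is bijective, since contracting the edge at the special vertex inverts it up to nonzero scalars. So $Q=J_1\oplus dJ_1$, with $d$ injective on $J_1$. Thus $Q$ is acyclic, and (3.3) follows.\qed

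{\it Lemma 3.5: Theorem 2.5(3)--(4) holds.}

{\it Proof:} A graph in $\cI_k$ with $j$ legs has degree at most $2k-2j$. So $\cI_k$ and $\cG_k$ agree in degrees $\ge2k-1$, and $H^{2k}(\cI_k)=\cA_k$.

Next we show that the polywheels are independent in $\cA_k$. Let $a_i\in\cA_i$ be the polywheel made from a single wheel. It is connected. Up to a nonzero scalar, the weight system of $\mathfrak{so}_3$ sends it to the Gaussian average of ${\rm tr}({\rm ad}\,x)^{2i}=2(-1)^i|x|^{2i}$. So $a_i\ne0$, and by (G1) the $a_i$ are algebraically independent. If $\mu$ has $s$ parts, then the polywheel $w_\mu$ is a nonzero multiple of $\prod a_{\mu_i/2}$ plus graphs with fewer than $s$ components. Considering the largest $s$ in a linear relation proves independence.

Now identify $\cI_k$ with $C^*(\fh,\fsp)_0$ for $n=k$. The $w_\mu$ with $|\mu|=2i$ become the forms $\prod{\rm tr}R^{\mu_j}$, of degree $4i$. Multiplication by the cocycle $\omega^{k-i}$ is a chain map into $C^*(\fh,\fsp)_{2i-2k}\cong\cI_i$. It sends these forms to nonzero multiples of the polywheels in $\cI_i$, which have independent classes. Hence the classes of all the $w_\mu$ in $H^*(\cI_k)$ are independent. With Lemma 3.4 this proves (4).

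It follows that $H^*(\cI_{n+1}/\cW_{n+1})=\cE_{n+1}^*$. So Lemma 3.3 gives (3).\qed

\head{IV. \ PROOF OF THEOREM 2.5(1)--(2)}

Put $M=C^*(\fk,\fk_0)$. Let $\theta$ and $y^i$ be the cochains dual to $1$ and $tx_i$, and put $\eta=\sum\{x_i,x_j\}\xi^iy^j$. Define $\rho(c)=(\iota_1c)|_{\cO}$. Since $1$ is central in $\cO$, formula (3.1) gives $\rho\,d=-d\rho$. We obtain an exact sequence of complexes
\[
0\to M'\to M\stackrel{\rho}{\longrightarrow}C^{*-1}(\fh,\fsp)_2\to0.\tag{4.1}
\]
The kernel $M'$ consists of the invariant sums of monomials which either lack $\theta$ or contain a factor dual to some $t^ag$ with $a\ge1$. The restriction of $\Omega$ to $\cO$ is the curvature of $\fh$, and does not involve $\theta$. So $c\mapsto c(\Omega)$ maps $P_n$ into $M'$. Our aim is to show that this map is a quasi-isomorphism onto $M'$ and is injective on cohomology as a map to $M$.

To a monomial $m=t^ag\notin\fk_0$ we assign the {\it level}
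\[
\nu(m)=2a+1-\varepsilon(m),
\]
where $\varepsilon(1)=2$, $\varepsilon=1$ on $tV$ and on $t^2$, and $\varepsilon=0$ otherwise. The level of a cochain is the sum of the levels of its arguments.

{\it Lemma 4.1: The differential of $M$ does not lower the level. Its level preserving part $d_0$ is the derivation dual to the brackets
\[
[tx,t^ag]_0=t^{a+1}\{x,g\}\quad(x\in V,\ t^ag\in\fk_+),\qquad[1,tx]_0=2x.\tag{4.2}
\]}

{\it Proof:} Let $m''$ occur in $[m,m']$, with none of the three in $\fk_0$. We compute $\nu(m)+\nu(m')-\nu(m'')$.

If $m''$ comes from the Poisson term of (2.1), this number is $1-\varepsilon(m)-\varepsilon(m')+\varepsilon(m'')$, and both $m$ and $m'$ involve $V$. It is positive if neither lies in $tV$. If both do, then $m''=t^2$ and it is zero. Suppose that only $m$ lies in $tV$. Then $m'\notin V$, because $t\in\fk_0$, and $m'\notin S^2V$. So $m'\in\fk_+$ and $\varepsilon(m'')=0$, and the number is zero.

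If $m''$ comes from the other terms, the number is $3-\varepsilon(m)-\varepsilon(m')+\varepsilon(m'')$. Since $[1,1]=0$, it is non-negative. It can vanish only for $[1,tx]$ and $[1,t^2]$, and the latter bracket lies in $\fk_0$.\qed

We describe $M$ by graphs, using (3.2). A vertex now has a label $a\ge0$ and a valence $r\ge0$, with weight $2a+r-2\ge1$. We record the {\it absence} of $\theta$ by an odd symbol $\tau$ of weight $2$ and degree $-1$. Legs have weight $1$ as before. A cochain has weight zero exactly when its graph has total weight $2n+2$. Let $\wt M$ be the span of these graphs, with all degrees raised by $2n+1$. Evaluation maps $\wt M$ onto $M$. It maps onto $M'$ the subspace $\wt M'$ spanned by the graphs which contain $\tau$ or a positive label.

Call a vertex with $a=r=1$ a {\it leaf}, and let $\lambda$ be the graph consisting of a leaf joined to a leg. By (4.2), $d_0$ is the sum of the following operations, each with a nonzero coefficient:

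(a) at a vertex with label $a+1$ and valence $r$, where $2a+r\ge2$, lower the label to $a$ and attach a new leaf;

(b) replace $\tau$ by $\lambda$.

\noindent These rules define $d_0$ on $\wt M$, and evaluation commutes with it.

{\it Lemma 4.2: The complex $(\wt M',d_0)$ is acyclic. So is its subcomplex spanned by the graphs with no legs and no $\tau$.}

{\it Proof:} The symbol $\tau$ and the components $\lambda$ form a tensor factor $\Lambda(\tau)\otimes\C[\lambda]$. By (b) it is the direct sum of $\C1$ and an acyclic complex.

Define the {\it core} of the rest of a graph by deleting all leaves with their edges and forgetting the labels. For a component made of two leaves, we delete only one of them. The operation (a) preserves the core. Two leaves at the same vertex give a symmetry which reverses the orientation, so such a graph is zero.

Hence a vertex of valence $r$ in the core has a state $(a,e)$, where $a$ is its label and $e\in\{0,1\}$ is its number of leaves. The state $(a,1)$ occurs exactly when $2a+r\ge2$. The state $(a+1,0)$ occurs when $2a+r\ge1$ and the vertex is not itself a leaf, that is, again exactly when $2a+r\ge2$. The operation (a) sends $(a+1,0)$ to a nonzero multiple of $(a,1)$, and sends $(a,1)$ to zero. The only remaining state is $(0,0)$, which occurs when $r\ge3$. So the complex of states at the vertex is the direct sum of an acyclic complex and, if $r\ge3$, the line spanned by $(0,0)$.

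The graphs with a given core form the coinvariants, under the finite automorphism group of the core, of the tensor product of these complexes. Therefore $\wt M$ is the direct sum of an acyclic complex and the span of the graphs with no $\tau$ and no positive label. The acyclic summand is $\wt M'$. The subcomplex in the second assertion is a direct summand of it.\qed

From now on $W=V\oplus\C^2$ is a symplectic space of dimension $2n+2$. Let $N$ be the kernel of $\wt M'\to M'$.

{\it Lemma 4.3: We have $\dim H^q(M')=\dim P_n^q$ for all $q$. The spectral sequence of the level filtration of $M'$ degenerates at $H^*(M',d_0)$.}

{\it Proof:} A graph of weight $2n+2$ has at most $2n+2$ legs and vertices. Equality holds only if there is no $\tau$ and every vertex is either a leaf or a trivalent vertex with label $0$. Let $b$ and $a$ be the numbers of vertices of these two kinds. For graphs in $\wt M'$ we have $b\ge1$. By Lemma 3.2, a basis of $N$ is given by the tensors which, on $W$ and under (3.2), are the forms
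\[
\eta^{\,b}\prod_i{\rm tr}R^{\mu_i},\qquad b\ge1,\quad|\mu|=a,\quad a+b\le2n+2,\tag{4.3}
\]
where $\mu$ has even parts. Such an element has $2n+2-a-b$ legs, so its degree in $\wt M$ is $2(a+b)-1$. All these degrees are odd, so $d_0=0$ on $N$. By Lemma 4.2 the connecting map
\[
H^q(M',d_0)\to N^{q+1}\tag{4.4}
\]
is an isomorphism. Match (4.3) with the monomial $\ell^{b-1}\prod p_{\mu_i/2}$, of degree $2(a+b-1)$. These monomials form a basis of $P_n$. Thus $H^*(M',d_0)$ has the graded dimension of $P_n$. It lies in even degrees, so no further differential is possible.\qed

{\it Lemma 4.4: If $0\ne c\in P_n^{4n+2}$, then $c(\Omega)$ is not a coboundary in $M'$.}

{\it Proof:} By (2.1), the $t$-component of $\Omega$ has level $3$. It is a nonzero multiple of $\eta$ plus a term containing $\theta$. The lowest part of the $\fsp$-component has level $2$, and is $-R$ plus a term containing $\theta$.

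Write $c=\sum_b\ell^bc_b$ with $c_b\in\C[p_1,\dots,p_n]$, and take the least $b$ with $c_b\ne0$. Then $c(\Omega)$ has no component of level below $4n+2+b$. Its component $\phi$ of that level is $d_0$-closed. By Lemma 4.3 it suffices to show that (4.4) does not annihilate $\phi$.

Let $\phi_W$ be the corresponding component of $c(\Omega)$ for the algebra $\fk(W)$, and write $\phi_W=\beta+\theta\alpha$. Here $\beta$ is a nonzero multiple of $\eta^bc_b(R)$ and has degree $2n+1$ in the $\xi^i$, while $\alpha$ has degree $2n$ in them. By (4.2) we have $d_0=d_0'+\theta D$, where $d_0'$ acts on $\Lambda\fk_+^*$ only, and $D$ is a nonzero multiple of the even derivation $\sum y^i\partial/\partial\xi^i$. The equation $d_0\phi_W=0$ gives $d_0'\alpha=D\beta$. Since $\dim W=2n+2$, we have $\omega\beta=0$. Therefore
\[
d_0'(\omega\alpha)=\omega D\beta=-(D\omega)\beta=C\,\eta^{b+1}c_b(R),\qquad C\ne0.\tag{4.5}
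\]

Write $\omega\alpha=\vol_W\,\gamma$, where $\gamma\in(\Lambda\fk_+(W)^*)^{\Sp(W)}$ has weight $2n+2$. By Lemma 3.2(i), $\gamma$ is a combination of graphs without legs, and it lies in $\wt M'$. If the arguments from $\fk_+(W)$ are restricted to $\fk_+(V)$, then $\alpha$ involves only the $\xi^i$ of $V$, and $\theta\alpha$ becomes $\phi$. So $\ev_V(\gamma)$ is a nonzero multiple of $\phi$. By (4.5), $d_0\gamma$ is a nonzero combination of the basis elements (4.3). This is what we needed.\qed

{\it Lemma 4.5: The map $\rho:H^{4n+1}(M)\to H^{4n}(\fh,\fsp)_2$ is surjective.}

{\it Proof:} By Theorem 2.5(3), the target is a quotient of $H^{2n}(\cI_{n+1})$. The complex $\cI_n$ vanishes in degree $2n+2$. So by (2.5) every class is represented by a cocycle $\Gamma\in\cG_{n+1}$.

Consider the restriction map
\[
C^*(\fk_+(W))^{\Sp(W)}_{2n+2}\to C^*(\fh_+(W))^{\Sp(W)}_{2n+2}=\cG_{n+1}.
\]
It is surjective. By Lemma 3.2(i), its kernel is the span of the graphs in $\wt M'$ with no legs and no $\tau$. The level filtration and Lemma 4.2 show that this kernel is acyclic. So $\Gamma$ lifts to a cocycle of $\fk_+(W)$. Let $\wt\Gamma$ be the restriction of this cocycle to $\fk_+(V)$.

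The cochain $\theta\,\vol\,\wt\Gamma$ is invariant and has weight zero. It already contains all the factors dual to $\fk_-$, so only the differential of $\fk_+$ contributes to its relative differential. Thus it is a cocycle of $M$, and $\rho$ sends it to $\vol\,\Gamma$.\qed

{\it Lemma 4.6: Theorem 2.5(1) holds.}

{\it Proof:} By (4.1) and Lemma 4.5, the map $H^{4n+2}(M')\to H^{4n+2}(M)$ is injective. So by Lemma 4.4, $P_n^{4n+2}$ embeds in $H^*(M)$. Any nonzero homogeneous element of $P_n$, multiplied by a suitable power of $\ell$, gives a nonzero element of degree $4n+2$. Hence the composite
\[
P_n\to H^*(M')\to H^*(M)
\]
is injective. By Lemma 4.3 the first arrow is an isomorphism. So the second is injective, and the cohomology sequence of (4.1) breaks into short exact sequences. By Theorem 2.5(3) these are the sequences (2.2).

Finally, $\cI_{n+1}$ vanishes above degree $2n+2$. In that degree its cohomology is $\cA_{n+1}$, and $\cW_{n+1}$ is spanned by the $\pa(n+1)$ polywheels. This gives (2.3).\qed

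{\it Lemma 4.7: Theorem 2.5(2) holds.}

{\it Proof:} The sequence (4.1) is a sequence of complexes of modules over $\C[\ell,p_1,\dots,p_n]$, and $\ell$ acts by zero on the last term. The map $P_n\to M'$ is a quasi-isomorphism of such modules. Tensor with $\Lambda(u_0,\dots,u_n)$ and apply Lemma 3.1. This gives (2.4).

The complex $M$ vanishes above degree $4n+3$, and $\deg(u_0\cdots u_n)=2n^2+n+1$. So the complex of Lemma 3.1 vanishes above degree $2n^2+5n+4$. In that degree its cohomology is $H^{4n+3}(M)\,u_0\cdots u_n$, while $\cY_n^*$ is zero there.

By (G1) and the proof of Lemma 3.5, $\bigoplus_k\cA_k$ is a polynomial algebra with at least one generator for every $k\ge1$. By (G2) it has two generators for $k=4$. Hence $\dim\cA_k>\pa(k)$ for all $k\ge4$, and $\cY_n^*\to H^*(K_{2n+1})$ is not surjective for $n\ge3$.

By (2.5) we have $\dim H^*(\cI_k)\le\sum_{i\le k}\dim H^*(\cG_i)$. By (G1) and (G2) the right-hand side equals $\dim\cW_k$ for $k\le3$, and $\dim\cW_4+1$ for $k=4$. So $\cE_{n+1}^*=0$ for $n\le2$. In that case $P_n\to M$ is a quasi-isomorphism, and hence so is the map from the truncated Weil algebra.

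For $n=3$, the space $\cE_4^*$ is one dimensional and lies in degree $8$. It corresponds to a cocycle $e\in M^{15}$, which $\ell$ and the $p_i$ annihilate for reasons of degree. So $P_3\oplus\C e\to M$ is a quasi-isomorphism of modules, and Lemma 3.1 gives the formula for $H^*(K_7)$.\qed

All parts of Theorem 2.5 are now established.

\bigskip
{\small\parskip 1pt
\rf{1}B.~Bakalov, V.~G.~Kac and A.~A.~Voronov, ``Cohomology of conformal algebras,'' Commun. Math. Phys. {\bf200}, 561--598 (1999).
\rf{2}D.~Bar-Natan and B.~McKay, ``Graph cohomology -- an overview and some computations,'' unpublished manuscript (2001).
\rf{3}M.~Borinsky, ``On the Euler characteristic of the commutative graph complex and the top-weight cohomology of the moduli space of curves,'' arXiv:2405.04190.
\rf{4}S.~Brun and T.~Willwacher, ``Graph homology computations,'' New York J. Math. {\bf30}, 58--92 (2024).
\rf{5}J.~Conant and K.~Vogtmann, ``On a theorem of Kontsevich,'' Algebr. Geom. Topol. {\bf3}, 1167--1224 (2003).
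\rf{6}D.~B.~Fuks, {\it Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.
\rf{7}I.~M.~Gelfand, ``The cohomology of infinite dimensional Lie algebras; some questions of integral geometry,'' in {\it Actes du Congr\`es International des Math\'ematiciens 1970}, Tome 1, 95--111.
\rf{8}I.~M.~Gelfand and D.~B.~Fuks, ``Cohomologies of the Lie algebra of formal vector fields,'' Izv. Akad. Nauk SSSR Ser. Mat. {\bf34}, 322--337 (1970).
\rf{9}I.~M.~Gelfand, D.~I.~Kalinin and D.~B.~Fuks, ``Cohomology of the Lie algebra of Hamiltonian formal vector fields,'' Funct. Anal. Appl. {\bf6}, 193--196 (1972).
\rf{10}W.~Greub, S.~Halperin and R.~Vanstone, {\it Connections, curvature, and cohomology}, Vol.~III, Academic Press, New York, 1976.
\rf{11}V.~Guillemin and S.~Shnider, ``Some stable results on the cohomology of the classical infinite-dimensional Lie algebras,'' Trans. Amer. Math. Soc. {\bf179}, 275--280 (1973).
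\rf{12}N.~Hitchin and J.~Sawon, ``Curvature and characteristic numbers of hyper-K\"ahler manifolds,'' Duke Math. J. {\bf106}, 599--615 (2001).
\rf{13}M.~Kontsevich, ``Formal (non)commutative symplectic geometry,'' in {\it The Gelfand Mathematical Seminars 1990--1992}, Birkh\"auser, Boston, 173--187 (1993).
\rf{14}M.~Kontsevich, ``Rozansky--Witten invariants via formal geometry,'' Compositio Math. {\bf115}, 115--127 (1999).
\rf{15}D.~Kotschick and S.~Morita, ``The Gel'fand--Kalinin--Fuks class and characteristic classes of transversely symplectic foliations,'' arXiv:0910.3414.
\rf{16}P.~Lambrechts and I.~Voli\'c, ``Formality of the little $N$-disks operad,'' Mem. Amer. Math. Soc. {\bf230}, no.~1079 (2014).
\rf{17}S.~Pimenov, ``Gelfand--Fuchs cohomology for affine superspaces $\mathbb A^{m,n}$,'' arXiv:2403.15868.
\rf{18}J.~Sawon, {\it Rozansky--Witten invariants of hyperk\"ahler manifolds}, Ph.D. thesis, University of Cambridge, arXiv:math/0404360.
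\rf{19}Y.~Su, ``Low dimensional cohomology of general conformal algebras $gc_N$,'' J. Math. Phys. {\bf45}, 509--524 (2004).
\rf{20}M.~Takamura, ``The relative cohomology of formal contact vector fields with respect to formal Poisson vector fields,'' J. Math. Soc. Japan {\bf60}, 117--125 (2008).
\rf{21}H.~Weyl, {\it The classical groups}, Princeton University Press, Princeton, 1946.
\rf{22}M.~\v Zivkovi\'c, ``Differentials on graph complexes III: hairy graphs and deleting a vertex,'' Lett. Math. Phys. {\bf109}, 975--1054 (2019).
\par}
\end{document}
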